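\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$}

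\title{\LARGE Simple Modules of Multiloop Algebras:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} We give a short proof of Lau's classification of the
finite-dimensional simple modules of multiloop algebras, including the
criteria for isomorphism. The reduction to evaluation modules uses no
structure theory of Lie algebras.
\end{small}

\vskip.25truein
\section{Introduction}

A finite-dimensional simple module of a multiloop algebra sees only
finitely many points of the underlying torus. This fact is the heart of the
classification of such modules. We derive it here from one bracket identity,
Nakayama's lemma, and a trace.

Throughout, $\fg$ is a finite-dimensional simple Lie algebra, and
$\gs_1,\ldots,\gs_N$ are pairwise commuting automorphisms of $\fg$, where
$\gs_j$ has finite order $m_j$. Let $\xi_j$ be a primitive $m_j$th root of
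unity in the ground field $F$. For $k\in\Z^N$, put
$t^k=t_1^{k_1}\cdots t_N^{k_N}$ and
$$\fg_k=\{x\in\fg\ |\ \gs_jx=\xi_j^{k_j}x\ \hbox{for all}\ j\}.$$
These data define the {\em multiloop algebra}
$$\cL=\bigoplus_{k\in\Z^N}\fg_k\ot t^k\ \subseteq\
\fg\ot F[t_1^{\pm1},\ldots,t_N^{\pm1}],$$
with bracket $[x\ot f,y\ot h]=[x,y]\ot fh$. Each point $c$ of the torus
$T=(F^\times)^N$ gives a homomorphism $\ev_c:\cL\to\fg$,
$x\ot f\mapsto f(c)x$. Let $V_\nu(c)$ be the pullback along $\ev_c$ of the
simple $\fg$-module $V_\nu$ of highest weight $\nu$, and write
$m(c)=(c_1^{m_1},\ldots,c_N^{m_N})$.

For $N=1$, the description of the simple modules goes back to V.~Chari and
A.~Pressley \cite{chari86,cp86,cp88}. S.E.~Rao \cite{rao01} treated the
untwisted algebras in several variables, and P.~Batra \cite{batra} allowed
a twist by one diagram automorphism. The general case is due to M.~Lau
\cite{lau10}. He proved that the finite-dimensional simple $\cL$-modules
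are exactly the modules
$$V(\gl,a)=V_{\gl_1}(a_1)\ot\cdots\ot V_{\gl_r}(a_r)$$
with dominant integral $\gl_i$ and pairwise distinct $m(a_i)$. He also
described their isomorphism classes by a formula, by group orbits, and by
equivariant maps. We prove all of these statements (Theorems
\ref{classification} and \ref{isomorphism}, Corollary \ref{maps}).

Lau's argument determines every ideal of $\cL$, using the density and
Poincar\'e-Birkhoff-Witt theorems. More conceptual proofs, valid for larger
classes of algebras, were later given by E.~Neher, A.~Savage, and P.~Senesi
\cite{NSS}, by Lau and A.~Pianzola \cite{LP}, and by Lau \cite{lau14}.
Even when specialized to multiloop algebras, these three proofs pass through
the following stages. The image of an irreducible representation is
semisimple, by the structure theorem for Lie algebras with a faithful
irreducible representation. It is therefore a direct sum of simple ideals.
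The corresponding maximal ideals of $\cL$ are shown to be stable under the
ring
$$A=F[t_1^{\pm m_1},\ldots,t_N^{\pm m_N}].$$
Each of them is then matched with a maximal ideal of $A$, by Schur's lemma
or by descent, and the quotient is identified with $\fg$.

We bypass these stages and work only with the ideal
$I=\{f\in A\ |\ (f\cL)V=0\}$ attached to a simple module $V$. Two short
arguments, which use only that $\cL$ is perfect, show that $I$ has finite
codimension and is radical (Proposition \ref{key}). So $I$ is the ideal of a
finite set of points, and $\cL/I\cL\cong\fg^{\oplus r}$ by interpolation.
We never need to know in advance that the image of $\cL$ is semisimple, what
its simple ideals are, or that the kernel of the representation is
$A$-stable. Highest weights serve only as names for the simple
$\fg$-modules.

Several ingredients are borrowed. The plan of looking for a cofinite radical
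ideal is that of \cite{rao01,lau10}, and $I$ coincides with the ideal called
$I_{\overline 0}$ in \cite{lau10}. Annihilators in the coefficient ring are
used in \cite{lau14,savage}. Moving a scalar across a bracket in a perfect
algebra is how $A$-stability is proved in \cite{NSS,LP}. Our trace argument
is a variant of Jacobson's lemma on sums of commutators
\cite[II.5]{jacobson}, one of the steps in the structure theorem mentioned
above. Allowing trivial tensor factors when comparing modules follows
\cite{NSS}. What we add is the direct proof of Proposition \ref{key}, in
particular the bilinear maps that bound the codimension of $I$, and the
observation that this proposition replaces all the stages above.

\bigskip

\noindent
{\bf Note:} The field $F$ is algebraically closed and has characteristic
zero. Dimensions, tensor products, and representations are over $F$. An
empty tensor product is the trivial one-dimensional module.

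\section{Multiloop algebras and annihilators}

Let $K=\{k\in\Z^N\ |\ 0\leq k_j<m_j\ \hbox{for all}\ j\}$. Since $\fg_k$
depends only on the residues of the $k_j$ modulo $m_j$, we have
\begin{equation}\label{free}
\fg=\bigoplus_{k\in K}\fg_k,\qquad\qquad
\cL=\bigoplus_{k\in K}\fg_k\ot t^kA.
\end{equation}
Thus $\cL$ is a Lie algebra over $A$. It is also perfect. Indeed,
$\fg=[\fg,\fg]$ gives $\fg_n=\sum_{k\in K}[\fg_k,\fg_{n-k}]$ for each
$n\in\Z^N$, and hence
$$\fg_n\ot t^n=\sum_{k\in K}[\fg_k\ot t^k,\ \fg_{n-k}\ot t^{n-k}].$$

We will use Nakayama's lemma in the following form \cite[Cor 2.5]{AM}: if
$M$ is a finitely generated module over a commutative ring and $J$ is an
ideal with $JM=M$, then some element of $J$ acts on $M$ as the identity.

\begin{proposition}\label{key}
Let $\phi:\cL\to\End V$ be a finite-dimensional irreducible representation.
Then the ideal
$$I=\{f\in A\ |\ \phi(f\cL)=0\}$$
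has finite codimension in $A$ and is radical.
\end{proposition}

\proof Put $\fs=\phi(\cL)$. For $f\in A$ and $X,Y\in\cL$, we have
\begin{equation}\label{identity}
[\phi(fX),\phi(Y)]=\phi(f[X,Y])=[\phi(X),\phi(fY)].
\end{equation}
The left side shows that the middle term depends on $Y$ only through
$\phi(Y)$. The right side shows that it depends on $X$ only through
$\phi(X)$. We can therefore define a bilinear map
$$\beta_f:\ \fs\times\fs\to\fs,\qquad
\beta_f\big(\phi(X),\phi(Y)\big)=\phi(f[X,Y]).$$
The assignment $f\mapsto\beta_f$ is linear, and its kernel is $I$ because
$\cL$ is perfect. Hence $\dim A/I\leq(\dim\fs)^3<\infty$.

To see that $I$ is radical, it suffices to show that $f^2\in I$ implies
$f\in I$. Let $f^2\in I$ and put $\fa=\phi(f\cL)$. The operators in $\fa$
commute, since $[fX,fY]=f^2[X,Y]$. They generate a commutative unital
subalgebra $B$ of $\End V$. By (\ref{identity}) and perfectness,
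$\fa=[\fa,\fs]$. Thus the ideal $\fa B$ of $B$ is spanned by the operators
$$[P,Q]\,C=[P,QC]\qquad(P\in\fa,\ Q\in\fs,\ C\in B),$$
all of which have trace zero. The identity operator has trace
$\dim V\neq0$, so it is not in $\fa B$. By Nakayama's lemma,
$\fa V=\fa BV\neq V$. But $\fa V$ is a submodule, since $\fa$ is an ideal of
$\fs$. Therefore $\fa V=0$, that is, $f\in I$.\qed

\section{Interpolation}

Call a tuple $a=(a_1,\ldots,a_r)\in T^r$, with $r\geq0$, {\em separated} if
the points $m(a_1),\ldots,m(a_r)$ are pairwise distinct. Let $I_a$ be the
kernel of the map
$$e_a:\ A\to F^r,\qquad f\mapsto\big(f(a_1),\ldots,f(a_r)\big).$$
We recall the proof of a standard fact.

\begin{lemma}\label{points}
If $a$ is separated, then $e_a$ is surjective. Every radical ideal $I$ of
finite codimension in $A$ equals $I_a$ for some separated tuple $a$.
\end{lemma}

\proof If $i\neq l$, one of the functions $t_j^{m_j}-a_{lj}^{m_j}$ vanishes
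at $a_l$ but not at $a_i$. Taking a product over $l\neq i$ gives an element
of $A$ that is nonzero at $a_i$ and zero at the other points. So $e_a$ is
surjective.

A radical ideal $I$ is the intersection of the prime ideals $\mathfrak p$
containing it \cite[Prop 1.14]{AM}. Each $A/\mathfrak p$ is a
finite-dimensional domain, hence equals $F$. The quotient map $A\to F$ sends
each $t_j^{m_j}$ to a nonzero scalar. Choosing $m_j$th roots of these
scalars, we see that it is evaluation at a point $c\in T$. Different primes
give different values of $m(c)$, so by the first assertion there are at most
$\dim A/I$ of them. Take one point for each prime to form $a$.\qed

\section{The simple modules}

Fix a triangular decomposition $\fg=\fn_-\oplus\fh\oplus\fn_+$, and let
$P_+$ be the set of dominant integral weights, including $0$. The modules
$V_\nu$, for $\nu\in P_+$, represent the isomorphism classes of
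finite-dimensional simple $\fg$-modules, each class exactly once. We also
use the usual description of modules over a direct sum
\cite[\S7, nos.~4 and 7]{bourbaki}:
\begin{quote}
(T)\ \ The finite-dimensional simple $\fg^{\oplus r}$-modules are, up to
isomorphism, the products $W_1\ot\cdots\ot W_r$ of finite-dimensional simple
$\fg$-modules. Such a product determines each $W_i$ up to isomorphism.
\end{quote}
For $\gl\in P_+^r$ and $a\in T^r$, the module $V(\gl,a)$ is the pullback of
$V_{\gl_1}\ot\cdots\ot V_{\gl_r}$ along
$$\psi_a=(\ev_{a_1},\ldots,\ev_{a_r}):\ \cL\to\fg^{\oplus r}.$$

\begin{lemma}\label{evaluation}
If $a$ is separated, then $\psi_a$ is surjective and has kernel $I_a\cL$.
\end{lemma}

\proof Let $k\in K$. The scalars $a_i^k$ are nonzero, so by Lemma
\ref{points} the map $t^kA\to F^r$,
$t^kf\mapsto\big(a_i^kf(a_i)\big)_{i}$, is surjective with kernel $t^kI_a$.
Tensoring with $\fg_k$, we see that $\psi_a$ maps $\fg_k\ot t^kA$ onto
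$\fg_k^{\oplus r}$ with kernel $\fg_k\ot t^kI_a$. Now take the direct sum
over $k$, using (\ref{free}).\qed

\begin{theorem}\label{classification}
If $\gl\in P_+^r$ and $a\in T^r$ is separated, then $V(\gl,a)$ is a
finite-dimensional simple $\cL$-module. Every finite-dimensional simple
$\cL$-module is isomorphic to such a module, with all $\gl_i$ nonzero.
\end{theorem}

\proof The first statement follows from (T) and the surjectivity of
$\psi_a$. Conversely, let $V$ be finite-dimensional and simple. By
Proposition \ref{key} and Lemma \ref{points}, there is a separated tuple $a$
such that $I_a\cL$ annihilates $V$. By Lemma \ref{evaluation}, $V$ is the
pullback along $\psi_a$ of a simple $\fg^{\oplus r}$-module. So
$V\cong V(\gl,a)$ by (T). Any factor with $\gl_i=0$ is trivial and can be
deleted.\qed

\begin{remark}{\em
The description of the kernel in \cite{lau10} now follows. If all $\gl_i$
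are nonzero, no simple summand of $\fg^{\oplus r}$ annihilates
$V_{\gl_1}\ot\cdots\ot V_{\gl_r}$, so this module is faithful. The kernel of
the action on $V(\gl,a)$ is thus $I_a\cL$, and $\psi_a$ identifies the
quotient with $\fg^{\oplus r}$.
}\end{remark}

\section{Isomorphisms between simple modules}

Let $G$ be the external direct product
$\langle\gs_1\rangle\times\cdots\times\langle\gs_N\rangle$. An element
$g=(\gs_1^{n_1},\ldots,\gs_N^{n_N})$ acts on $\fg$ as
$\gs_1^{n_1}\cdots\gs_N^{n_N}$, and on $T$ by
$$gc=(\xi_1^{n_1}c_1,\ldots,\xi_N^{n_N}c_N).$$
The action on $T$ is free, and its orbits are the fibres of $m$. On $\fg_k$,
the element $g$ acts by the scalar $\prod_j\xi_j^{n_jk_j}$. In other words,
\begin{equation}\label{scalar}
gx=\frac{(gc)^k}{c^k}\,x\quad(x\in\fg_k,\ c\in T),
\qquad\hbox{and so}\qquad \ev_{gc}=g\circ\ev_c.
\end{equation}

Recall that $\Aut\fg=\Int\fg\rtimes\Out\fg$ \cite[IX.4]{jacobson}. Here
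$\Int\fg$ is generated by the maps $\exp(\ad u)$ with $u$ ad-nilpotent, and
$\Out\fg$ is the group of diagram automorphisms, which preserve $\fh$ and
$\fn_+$. The projection $\gamma:\Aut\fg\to\Out\fg$ is a homomorphism, and
$\gamma(\theta)$ is called the {\em outer part} of $\theta$. We let $G$ act
on $P_+$ by $g\nu=\nu\circ\gamma(g)^{-1}$.

\begin{lemma}\label{move}
For $g\in G$, $\nu\in P_+$, and $c\in T$, we have
$V_{g\nu}(gc)\cong V_\nu(c)$.
\end{lemma}

\proof Let $\rho$ be the representation of $\fg$ on $V_{g\nu}$. By
(\ref{scalar}), it is enough to show that $\rho\circ g$ has highest weight
$\nu$. If $u$ is ad-nilpotent, then $\rho(u)$ is nilpotent
\cite[\S6.4]{humphreys}, and $\rho\circ\exp(\ad u)$ is the conjugate of
$\rho$ by $\exp\rho(u)$. Hence $\rho\circ\tau\cong\rho$ for all
$\tau\in\Int\fg$, and $\rho\circ g\cong\rho\circ\gamma(g)$. A highest weight
vector for $\rho$ is also one for $\rho\circ\gamma(g)$, and its weight is
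then $(g\nu)\circ\gamma(g)=\nu$.\qed

\bigskip

For $\gl\in P_+^r$ and separated $a\in T^r$, define
$\chi_{\gl,a}:T\to P_+$ by $\chi_{\gl,a}(ga_i)=g\gl_i$ for all $g$ and $i$,
and by $\chi_{\gl,a}=0$ elsewhere. This makes sense because $G$ acts freely
and the $a_i$ lie in different orbits. The map $\chi_{\gl,a}$ is
$G$-equivariant and has finite support. We also regard $(\gl,a)$ as a list
of $r$ pairs $(\gl_i,a_i)$. The group $G^r\rtimes S_r$ acts on such lists,
with $G^r$ acting entry by entry and $S_r$ permuting the entries.

\begin{theorem}\label{isomorphism}
Let $a\in T^r$ and $b\in T^s$ be separated, and let $\gl\in P_+^r$ and
$\mu\in P_+^s$ have nonzero entries. The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $V(\gl,a)\cong V(\mu,b)$.
\item[{\rm(ii)}] $\chi_{\gl,a}=\chi_{\mu,b}$.
\item[{\rm(iii)}] $r=s$, and $(\gl,a)$ and $(\mu,b)$ lie in the same orbit
of $G^r\rtimes S_r$.
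\item[{\rm(iv)}] $r=s$, and for some $\pi\in S_r$ and all $i$,
$$m(a_i)=m(b_{\pi(i)})\qquad\hbox{and}\qquad
\gl_i=\mu_{\pi(i)}\circ\gamma(\omega_i),$$
where $\omega_i\in\Aut\fg$ acts on each $\fg_k$ by the scalar
$b_{\pi(i)}^k/a_i^k$.
\end{enumerate}
\end{theorem}

\proof Write $\chi=\chi_{\gl,a}$ and $\chi'=\chi_{\mu,b}$. Choose one point
from each orbit that contains an $a_i$ or a $b_j$, obtaining a separated
tuple $z=(z_1,\ldots,z_n)$. Use Lemma \ref{move} to move every tensor factor
to the chosen point of its orbit, and insert trivial factors at the
remaining points. This gives
$$V(\gl,a)\cong\bigotimes_{l=1}^nV_{\chi(z_l)}(z_l),\qquad
V(\mu,b)\cong\bigotimes_{l=1}^nV_{\chi'(z_l)}(z_l).$$
Since $\psi_z$ is surjective, these products are isomorphic over $\cL$
exactly when they are isomorphic over $\fg^{\oplus n}$. By (T), this happens
exactly when $\chi(z_l)=\chi'(z_l)$ for all $l$. By equivariance, that means
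$\chi=\chi'$. So (i) and (ii) are equivalent.

The supports of $\chi$ and $\chi'$ are the disjoint unions of the orbits
$Ga_i$ and $Gb_j$, respectively. Hence (ii) holds if and only if $r=s$ and
there are $\pi\in S_r$ and $g_1,\ldots,g_r\in G$ such that
$$b_{\pi(i)}=g_ia_i\qquad\hbox{and}\qquad\mu_{\pi(i)}=g_i\gl_i$$
for all $i$. This is (iii). An element $g_i$ satisfying the first equation
exists if and only if $m(a_i)=m(b_{\pi(i)})$, and it then acts on $\fg$ as
$\omega_i$, by (\ref{scalar}). The second equation becomes
$\gl_i=\mu_{\pi(i)}\circ\gamma(\omega_i)$, so (iii) and (iv) are
equivalent.\qed

\begin{corollary}\label{maps}
The rule $V(\gl,a)\mapsto\chi_{\gl,a}$ defines a bijection from the set of
isomorphism classes of finite-dimensional simple $\cL$-modules onto the set
of $G$-equivariant maps $T\to P_+$ with finite support.
\end{corollary}

\proof The rule is well defined and injective by Theorems
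\ref{classification} and \ref{isomorphism}. Given an equivariant map $\chi$
with finite support, let $a_1,\ldots,a_r$ represent the orbits in its
support, and put $\gl_i=\chi(a_i)$. Then $a$ is separated and
$\chi=\chi_{\gl,a}$.\qed

\begin{remark}{\em
Apart from the labelling of modules by weights, the proofs of Theorem
\ref{classification} and Corollary \ref{maps} use only that $\fg$ is
perfect. Both results therefore hold for any perfect $\fg$, of finite or
infinite dimension. One replaces $P_+$ by the set of isomorphism classes of
finite-dimensional irreducible representations $\rho$ of $\fg$, replaces $0$
by the trivial representation, and sets $g\rho=\rho\circ g^{-1}$. Lemma
\ref{move} is then immediate from (\ref{scalar}).
}\end{remark}

\end{document}
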